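\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}

\title{Pions and the absence of a critical end point in the two-model hadron-quark phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we determine analytically what pions do to the phase diagram obtained by matching a relativistic mean-field (RMF) hadronic model to a Polyakov-Nambu-Jona-Lasinio (PNJL) quark model. Numerical studies report a critical end point (CEP) in this construction, and find that pions displace it. We show that, apart from countably many values of the scalar coupling, the matching produces no critical point, with or without pions. With pions, the coexistence line runs without interruption from the temperature axis down to arbitrarily low temperatures. The usual prescriptions for the CEP select either a turning point of this line or its intersection with the PNJL crossover. We obtain the direction and rate of the displacement of this intersection, and the exact condition for its removal. For the NL3 model and the logarithmic Polyakov potential with $T_0=190$ MeV, we prove that the latent heat exceeds $10$ MeV/fm$^3$ at every coexistence point with $T\geq135$ MeV at which the quark condensate is at most $0.73$ of its vacuum value.
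\end{abstract}

\maketitle

Strongly interacting matter passes from hadrons to quarks through a crossover at vanishing baryonic chemical potential \cite{nature}. Whether this crossover becomes a first order transition at a critical end point (CEP) is a central question for heavy-ion physics. Since lattice calculations do not reach high densities, the question is often addressed by matching a relativistic mean-field (RMF) hadronic model to the Polyakov-Nambu-Jona-Lasinio (PNJL) model \cite{pnjl,weise,fuku}. This approach was followed in Refs.~\cite{shao,prd1,prd2} and, with vector interactions and hyperons, in the recent Ref.~\cite{salgado}. All of these works report a CEP. Pions were added in Ref.~\cite{source}, where a numerical study of four parametrizations found that they can move the CEP and, in one case, remove it. Here we treat the problem analytically and for a whole class of models. We find that the matching generically has no critical point, and we identify the point that the pions do move.

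We use the models of Refs.~\cite{prd1,source}, for symmetric matter at baryonic chemical potential $\mu\geq0$ and with $\Phi=\Phi^*$. The quark pressure $P_Q$ is the maximum over $M\geq0$ and $0\leq\Phi<1$ of $\Pi_Q=p_q-V_q(M)-\mathcal U$, where
\begin{align}
p_q&=\frac{2T}{\pi^2}\sum_\pm\int_0^\infty \ell(z_\pm)\,k^2dk,\qquad
\ell(z)=\ln(1+3\Phi z+3\Phi z^2+z^3),\\
V_q&=\frac{(M-m_0)^2}{2G}-\frac{6}{\pi^2}\int_0^\Lambda E\,k^2dk+\mbox{const},\\
\mathcal U&=T\left[C\,L(\Phi)-\kappa(T)\Phi^2\right],\qquad
L=-\ln\left[(1-\Phi)^3(1+3\Phi)\right],
\end{align}
with $E=(k^2+M^2)^{1/2}$ and $z_\pm=e^{-(E\mp\mu/3)/T}$. Since $-V_q'/M$ is strictly decreasing, $V_q$ has a single minimum, at the vacuum mass $M_v$, and we set $V_q(M_v)=0$. The values $G=10.08$ GeV$^{-2}$, $\Lambda=651$ MeV and $m_0=5.5$ MeV give $M_v=325.5$ MeV. The two Polyakov potentials are
\begin{align}
\mbox{RRW06:}&\quad C=1.75\,T_0^3,\quad \kappa=\tfrac12T^3\left(3.51-2.47t+15.22t^2\right),\quad t=T_0/T,\\
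\mbox{FUKU08:}&\quad C=b,\quad \kappa=54\,b\,e^{-a/T},\quad a=664\mbox{ MeV}.
\end{align}
In FUKU08 the logarithm has the sign of the original work \cite{fuku}, which keeps $\mathcal U$ bounded from below. The four cases of Ref.~\cite{source} are $T_0=190$ and $270$ MeV, and $b=0.007\Lambda^3$ and $0.03\Lambda^3$. The argument of the logarithm in $\ell$ equals $\Phi(1+z)^3+(1-\Phi)(1+z^3)$, so concavity gives
\begin{equation}
3\Phi\ln(1+z)\leq\ell(z)\leq3\Phi(z+z^2)+z^3 .
\label{ell}
\end{equation}

The hadronic pressure is $P_H=P_N+g\,p_\pi(T)$, where $p_\pi$ is the pressure of one free bosonic state of mass $m_\pi=139$ MeV. The cases without and with pions are $g=0$ and $g=3$, and we allow any $g\geq0$. The nucleon part reads
\begin{equation}
P_N=\max_{0\leq M^*\leq M_N}\;\min_\nu\,\Pi_N,\qquad
\Pi_N=p_N(T,\nu,M^*)+\frac{(\mu-\nu)^2}{2G_\omega^2}-V_N(S).
\label{pn}
\end{equation}
Here $p_N$ is the pressure of free nucleons and antinucleons of mass $M^*$ and chemical potential $\nu$, and $S=M_N-M^*$, with $M_N=939$ MeV. The potential $V_N=S^2/(2G_\sigma^2)+\dots$ is any polynomial with $V_N'>0$ for $0<S\leq M_N$, as in the NL3 model \cite{nl3}.

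At $T>0$ the functionals increase inwards from the boundaries of the allowed ranges. The maxima are therefore interior and obey the usual field equations. In particular $0<M<M_v$, $\rho_s=V_N'(S)$ and $\mu-\nu=G_\omega^2\rho$, where $\rho_s$ and $\rho$ are the scalar and baryonic densities of the nucleons. We write $\Delta X=X_Q-X_H$ for any quantity $X$. The phases coexist when $\Delta P=0$. At a critical point the jumps $\Delta s$ and $\Delta\rho$ of the entropy and baryonic densities must both vanish, and so must the latent heat $\Delta\varepsilon=T\Delta s+\mu\Delta\rho$.

Two prescriptions have been used to terminate the transition line. In Refs.~\cite{shao,salgado} the CEP is the point where the two boundaries of the mixed phase meet in the $T\times\rho$ plane, that is, where $\Delta\rho=0$. In Ref.~\cite{prd1}, on which Ref.~\cite{source} is based, a solution of $\Delta P=0$ is kept only on the deconfined side of the PNJL crossover, so the line stops where it meets that crossover. Neither prescription imposes both conditions for criticality.

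\medskip\noindent
{\bf Result 1.} {\it Fix $g$ and all the other parameters except $G_\sigma$. Apart from a countable set of values of $G_\sigma$, every pair of coexisting phases at $T>0$ has $(\Delta s,\Delta\rho)\neq(0,0)$. The same holds at fixed $G_\sigma$ apart from a countable set of values of $g$.}
\medskip

To prove this, we treat the mean fields as independent variables, which avoids any assumption on the number or regularity of the solutions. We write
\begin{equation}
\Pi_Q-\Pi_N-g\,p_\pi=A+cB,
\label{ab}
\end{equation}
with $(c,B)=(G_\sigma^{-2},S^2/2)$ in the first case and $(c,B)=(g,-p_\pi)$ in the second. The functions $A$ and $B$ do not depend on $c$. They are real analytic in $(T,\mu,M,\Phi,M^*,\nu)$ on the open set $T>0$, $M>0$, $0<\Phi<1$, $0<M^*<M_N$, because the thermal integrands extend holomorphically with a locally uniform exponential decay. On this set $B\neq0$, so $F=-A/B$ is also analytic.

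At a coexistence point the expression (\ref{ab}) vanishes, which means $F=c$. Its derivatives with respect to the four fields vanish by the field equations. Its derivatives with respect to $T$ and $\mu$ are $\Delta s$ and $\Delta\rho$. If these vanish too, then $\nabla F=-(\nabla A+c\nabla B)/B=0$, and $c$ is a critical value of $F$. A real analytic function on an open subset of Euclidean space has at most countably many critical values \cite{soucek}. This proves the result.

The underlying count, three conditions for two unknowns, is that of the Gibbs phase rule, for which generic versions are known in lattice systems \cite{israel}. Notice that the number of fields plays no role in the proof. It applies equally with $\Phi\neq\Phi^*$, strange quarks, vector interactions, hyperons and further free mesons, as long as the effective masses are positive and $S\neq0$. It therefore covers the symmetric matter of Refs.~\cite{shao,salgado}, where zero net strangeness in a phase is one more stationarity condition.

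Wherever both pressures are smooth, Result 1 and the implicit function theorem show that the coexistence line is a regular curve, with $\Delta s\,dT+\Delta\rho\,d\mu=0$. At a point with $\Delta\rho=0$ this curve has a horizontal tangent and continues on both sides, and $\Delta\varepsilon=T\Delta s\neq0$. The first prescription thus selects a turning point of a first order line. The only critical points left in the diagram are those internal to $P_N$ or $P_Q$, such as the liquid-gas one, and their positions do not depend on $g$.

Pions do, however, change the global shape of the diagram. This is seen most clearly at low temperature.

\medskip\noindent
{\bf Result 2.} {\it Let $\mu<\min(M_N,3M_v)$ be such that the vacuum is the only stable state of both models at $T=0$. Then, as $T\to0$,}
\begin{equation}
T\ln P_Q\to-2(M_v-\mu/3),\qquad T\ln P_N\to-(M_N-\mu),\qquad T\ln p_\pi\to-m_\pi .
\label{low}
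\end{equation}

The last limit is elementary. For the first, note that $L'=12\Phi/D$, with $D=(1-\Phi)(1+3\Phi)\leq4/3$, and that $\kappa\to0$. At small $T$ we thus have $\mathcal U\geq4CT\Phi^2$ for all $\Phi$, and $\mathcal U\leq6CT\Phi^2$ for $\Phi\leq2/3$. At the maximum, $0\leq P_Q\leq p_q|_{\Phi=1}-V_q$. The right-hand side converges uniformly in $M$ to the $T=0$ functional, which is negative except at $M_v$. Hence the maximizing mass tends to $M_v$.

Let $\delta_0=M_v-\mu/3$ and $0<\delta<\delta_0$, and let $c_i$ denote positive constants. Eq.~(\ref{ell}) gives $p_q\leq c_1T(\Phi e^{-\delta/T}+e^{-3\delta/T})$, and maximization over $\Phi$ yields $P_Q\leq c_2Te^{-2\delta/T}$. At $M=M_v$ the same equation gives $p_q\geq c_3T^{5/2}\Phi e^{-\delta_0/T}$, so that $P_Q\geq c_4T^4e^{-2\delta_0/T}$. Letting $\delta\to\delta_0$ proves the first limit.

Uniform convergence likewise gives $M^*\to M_N$. For any small $\eta>0$ and low enough $T$, the choice $\nu=\mu$ in Eq.~(\ref{pn}) then gives $P_N\leq p_N(T,\mu,M_N-\eta)$. For a lower bound we take $M^*=M_N$. If $|\nu-\mu|\geq\eta$, then $\Pi_N\geq\eta^2/(2G_\omega^2)$, and otherwise $\Pi_N\geq c_5T^{5/2}e^{-(M_N-\mu+\eta)/T}$. Letting $\eta\to0$ completes the proof.

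For the parameters above, the vacuum persists up to the onset of nuclear matter, at $\mu\simeq923$ MeV. Comparing the exponents in Eq.~(\ref{low}), we find two thresholds below this value,
\begin{equation}
\mu_1=3M_v-\tfrac32m_\pi\simeq768\mbox{ MeV},\qquad \mu_2=3M_N-6M_v\simeq864\mbox{ MeV}.
\end{equation}
They depend neither on the RMF couplings nor on the Polyakov potential. Without pions, the confined PNJL solution has the larger pressure at low $T$ for every $\mu<\mu_2$, so the model has no dilute hadronic phase there. For any $g>0$, the hadronic phase takes over the whole interval $\mu<\mu_1$. The remaining window $\mu_1<\mu<\mu_2$ closes only if $3M_v\geq M_N+m_\pi/2$. Pions therefore decide which phase is stable even at $T\ll m_\pi$. This effect lies on the confined side of the crossover, which the second prescription discards, and it has the following consequence.

\medskip\noindent
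{\bf Result 3.} {\it Let $0<g<14$ and $m_\pi<2M_v$. For either Polyakov potential, any $T_0$ or $b$, and every sufficiently small $T_1>0$, the coexistence set contains a connected subset that joins the axis $\mu=0$ to the isotherm $T=T_1$.}
\medskip

Taking $\nu=0$ in Eq.~(\ref{pn}) and bounding the free gases by massless ones, we have $P_H\leq(7+g)\pi^2T^4/90+\mu^2/(2G_\omega^2)$. In $\Pi_Q$ we take $M=0$ and use Eq.~(\ref{ell}). For any $\Phi$ this gives
\begin{equation}
\Delta P\geq(21\Phi-7-g)\frac{\pi^2T^4}{90}
+\left(\frac{\Phi T^2}{9}-\frac{1}{2G_\omega^2}\right)\mu^2
+\frac{\Phi\mu^4}{162\pi^2}-V_q(0)-\mathcal U .
\label{high}
\end{equation}
We fix $\Phi<1$ with $21\Phi>7+g$. Since $\mathcal U\leq TCL$, we find $\Delta P>0$ outside a bounded region.

Now consider a large rectangle with lower left corner at $\mu=0$, $T=T_1$. The continuous function $\Delta P$ is negative at this corner, by Result 2, and positive on the upper and right sides. Its zero set thus separates two opposite corners. A closed set that separates two points of a rectangle contains a closed connected subset that also separates them \cite{kuratowski}. This subset meets both boundary paths between the corners, and it can do so only on the left and lower sides. This proves the result.

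Together, Results 1 and 3 give an uninterrupted line with pions in all four cases of Ref.~\cite{source}, generically of first order throughout. We now describe the point at which the second prescription cuts it. Let $T_\times(\mu)>0$ be any continuous crossover line defined from the quark model alone. We follow it from $\mu=0$ to a value $\mu_*$ at which $P_N>P_Q$, and define
\begin{equation}
f(\mu)=\left.\frac{P_Q-P_N}{p_\pi}\right|_{T=T_\times(\mu)},\qquad g_*=\max_{0\leq\mu\leq\mu_*}f(\mu).
\end{equation}

\medskip\noindent
{\bf Result 4.} {\it The coexistence set meets this crossover line if and only if $g\leq g_*$. The intersection with the largest chemical potential, $\mu_E(g)$, moves strictly towards smaller $\mu$ as $g$ grows. Where the pressures, $T_\times$ and $\mu_E$ are differentiable,}
\begin{equation}
\frac{d\mu_E}{dg}=\frac{p_\pi}{\Delta\rho+\Delta s\,dT_\times/d\mu}.
\label{rate}
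\end{equation}

Indeed, $\Delta P=(f-g)p_\pi$ on the crossover line, and $f$ does not depend on $g$. Since $f(\mu_*)<0$, the equation $f=g\geq0$ has a root precisely when $g\leq g_*$. If $g<g'\leq g_*$, then $f-g$ changes sign between $\mu_E(g')$ and $\mu_*$, so $\mu_E(g)>\mu_E(g')$. Differentiating $\Delta P=0$ along the line gives Eq.~(\ref{rate}). The displacement and the removal of the end point are thus governed by a single function, which can be computed from the pionless pressures. Physical pions remove the intersection exactly when $0\leq g_*<3$.

Result 1 leaves open whether a given parametrization is one of the exceptional ones. For the RRW06 model adjusted to lattice data, we can exclude criticality directly in the region of interest. We locate the crossover as in Ref.~\cite{prd2}, where the condensate ratio $(M-m_0)/(M_v-m_0)$ is set to $0.73$. The deconfined side, including its boundary, then has $M<240$ MeV.

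\medskip\noindent
{\bf Result 5.} {\it For the NL3-RRW06 matching with $T_0=190$ MeV and $0\leq g\leq3$, every coexistence point with $T\geq135$ MeV and $M\leq240$ MeV satisfies}
\begin{equation}
T<205\mbox{ MeV},\qquad \Delta\varepsilon>10\mbox{ MeV/fm}^3 .
\end{equation}

The proof is given in the Appendix. It compares the trace anomalies of the two phases and requires no numerical solution of the field equations. The bound holds uniformly up to the crossover, so the latent heat does not go to zero as the end point is approached. For orientation, Ref.~\cite{prd1} finds the pionless line at $T=149.2$ MeV for $\mu=660$ MeV, within $0.4$ MeV of the crossover used there and well inside our temperature range.

We close with the scope of these results. They concern the two-model construction and do not exclude a CEP in QCD. The thresholds $\mu_1$ and $\mu_2$ rely on the approximation $\Phi=\Phi^*$. The explicit bound is not optimal, and we have proved it only for the parametrization and region stated. In the other cases the absence of a critical point holds in the generic sense of Result 1. A true CEP requires an additional ingredient, such as the mixing terms of Ref.~\cite{yang}, where its temperature is an input.

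\section*{Appendix: Bound on the latent heat}

Masses and temperatures in the formulas are in GeV. Numerical values of densities are in $10^{-3}$ GeV$^3$, and those of energy densities in $10^{-3}$ GeV$^4\simeq130$ MeV/fm$^3$. The NL3 parameters \cite{nl3} give $G_\omega^2=270.4$ GeV$^{-2}$ and
\begin{equation}
\rho_s=V_N'(S)=2.4741S+1.9299S^2-2.6508S^3 .
\end{equation}
The integral in $V_q$ is elementary. At $M=0$, $0.2$ and $0.24$ one finds $V_q=0.7275$, $0.2263$ and $0.1152$. At the last two masses, $-V_q'=3.046$ and $2.445$.

For $T\geq0.205$ we take $\Phi=3/4$ in Eq.~(\ref{high}). Then $t<0.927$ and
\[
\mathcal U/T^4\leq5.216t^3-4.280t^2+0.695t-0.987<0.14 .
\]
Also $V_q(0)/T^4<0.42$, the coefficient of $\mu^2$ is positive, and the first term exceeds $0.63\,T^4$. Thus $\Delta P>0$, and there is no coexistence.

We divide the remaining temperatures into five intervals $[T_a,T_b]$. At coexistence $\Delta\varepsilon=\theta_Q-\theta_N-\theta_\pi$, where $\theta=\varepsilon-3P=(T\partial_T+\mu\partial_\mu-4)P$. The thermal integrals are homogeneous of degree four in temperature, chemical potential and mass. With the field equations, this gives
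\begin{align}
\theta_Q&=\Theta_q+\theta_U,\qquad \Theta_q=4V_q-MV_q',\\
\theta_U&=5.25\,T_0^3T L(\Phi)-\left(15.22\,T_0^2T^2-1.235\,T_0T^3\right)\Phi^2,\\
\theta_N&=\Theta_N-G_\omega^2\rho^2,\\
\Theta_N&=4V_N+M^*V_N'=2.3232S+4.2863S^2-1.8458S^3,\\
\theta_\pi&=\frac{g\,m_\pi^2}{2\pi^2}\int_{m_\pi}^\infty\frac{(E^2-m_\pi^2)^{1/2}\,dE}{e^{E/T}-1}\leq\frac{m_\pi^2T^2}{4}.
\end{align}

\medskip\noindent
{\it Quark phase.} For $M<M_v$ we have
\[
\Theta_q'=2V_q'-\frac{m_0}{G}-\frac{6M^3}{\pi^2}\int_0^\Lambda\frac{k^2dk}{E^3}<0 .
\]
Hence $\Theta_q>1.04$ for $M\leq0.24$, and $\Theta_q>1.51$ for $M\leq0.2$. The term $\theta_U$ vanishes at $\Phi=0$ and is concave in $T$ in our range. It increases with $\Phi$, since $\partial_\Phi\theta_U=T^4\Phi t\,(63t^2/D-30.44t+2.47)$ and $t>0.92$. If $\Phi\geq\Phi_1$, then $\theta_U$ is at least the smaller of its values at $(\Phi_1,T_a)$ and $(\Phi_1,T_b)$. It remains to bound $\Phi$ from below.

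The two gap equations are
\begin{align}
\chi&\equiv\frac{2T}{\pi^2}\sum_\pm\int_0^\infty\ell(z_\pm)\,dk=-\frac{V_q'}{M},
\label{gapm}\\
Y&\equiv\frac{\partial_\Phi p_q}{T^4}
=\Phi\left[\frac{21t^3}{D}-3.51+2.47t-15.22t^2\right]\equiv u(\Phi,t).
\label{gapf}
\end{align}
For $M\leq0.24$, the first one requires $\chi>0.0101$ GeV$^2$. In the second,
\[
Y=\frac{2}{\pi^2T^3}\int_M^\infty(\psi_++\psi_-)\,w\,dE,\qquad
\psi_\pm=\frac{3}{3\Phi-1+2\cosh[(E\mp\mu/3)/T]},
\]
with $w=E(E^2-M^2)^{1/2}$. Thus $Y$ depends only on $M/T$, $\Phi$ and $\zeta=e^{\mu/3T}\geq1$, and it decreases with the first two variables. An integration by parts gives $\partial_\mu Y\propto\int(\psi_+-\psi_-)w'\,dE\geq0$, so it increases with $\zeta$.

Suppose that $\Phi\leq\Phi_1$ and $M_a\leq M\leq M_b$, and choose a number $\zeta_1\geq1$. We use Eq.~(\ref{ell}) and the inequality $\psi\geq3(z-hz^2-z^3)$, with $h=\max(3\Phi_1-1,0)$. In terms of modified Bessel functions, they give
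\begin{align}
\zeta\leq\zeta_1:&\quad\chi\leq\chi_1=\frac{2T_b^2}{\pi^2}\left[3\Phi_1(\alpha_1+\alpha_2)+\alpha_3\right],\\
\zeta\geq\zeta_1:&\quad Y\geq Y_1=\frac{6}{\pi^2}\left[\beta_1-h\beta_2-\beta_3\right],
\end{align}
where
\[
\alpha_j=(\zeta_1^j+\zeta_1^{-j})\,yK_1(jy),\qquad
\beta_j=(\zeta_1^j+\zeta_1^{-j})\,\frac{x^2K_2(jx)}{j},\qquad
y=\frac{M_a}{T_b},\quad x=\frac{M_b}{T_a}.
\]

We also have $u\leq u_1=u(\Phi_1,T_0/T_a)$ for every row of Table~\ref{tq}. To see this, note first that $u$ increases with $t$. For $t\geq1.1875$, that is $T\leq0.16$, it increases with $\Phi$ as well, because $(\Phi/D)'=(1+3\Phi^2)/D^2>2/3$ and $14t^3>3.51-2.47t+15.22t^2$. This settles the rows with $T_a\leq0.16$. In the last two rows, $u\leq u(1/3,1.1875)<1.45$ for $\Phi\leq1/3$, while the bracket in Eq.~(\ref{gapf}) increases with $\Phi$ for $\Phi\geq1/3$.

\begin{table}[!htb]
\begin{tabular}{ccccccccc}
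\hline
$T$ (MeV)&$M$ (MeV)&$\Phi_1$&$\zeta_1$&$\chi_1$ (GeV$^2$)&$Y_1$&$u_1$&$\theta_U\geq$&$\theta_Q\geq$\\
\hline
135--145&200--240&0.15&3.9&0.0096&2.74&2.60&0.35&1.39\\
135--145&0--200&--&--&--&--&--&0&1.51\\
145--160&200--240&0.21&2.75&0.0098&2.23&2.17&0.66&1.70\\
145--160&0--200&0.12&1&--&1.67&1.57&0.24&1.75\\
160--170&0--240&0.35&1&--&1.58&1.53&1.70&2.74\\
170--180&0--240&0.47&1&--&1.61&1.51&3.01&4.05\\
180--205&0--240&0.55&1&--&1.64&1.57&4.11&5.15\\
\hline
\end{tabular}
\caption{Bounds in the quark phase. Upper bounds are rounded up and lower bounds down.}
\label{tq}
\end{table}

In the two rows with $\zeta_1>1$, the case $\zeta\leq\zeta_1$ violates Eq.~(\ref{gapm}). In every row with a listed $\Phi_1$, the case $\zeta\geq\zeta_1$ violates Eq.~(\ref{gapf}), since $Y_1>u_1$. Therefore $\Phi>\Phi_1$, and the last two columns follow. The second row uses only $\theta_U\geq0$.

\medskip\noindent
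{\it Hadronic phase.} Let $n_\pm$ be the nucleon and antinucleon densities, and let $x=M^*/T$. The Fermi distributions lie below the Boltzmann ones, so $4n_+n_-\leq[4T^3x^2K_2(x)/\pi^2]^2$ for any $\nu$. The ratio of the Fermi to the Boltzmann distribution increases with the energy $E$, while $M^*/E$ decreases. Chebyshev's integral inequality then gives $n_++n_-\geq R\rho_s$, with $R=K_2(x)/K_1(x)$. Using $\rho^2=(n_++n_-)^2-4n_+n_-$, we obtain
\begin{equation}
\rho^2\geq R^2\left(\rho_s^2-\bar\rho_s^{\,2}\right),\qquad
\bar\rho_s=\frac{4T^3}{\pi^2}x^2K_1(x).
\label{rho}
\end{equation}
Moreover $R\geq1+3T/(2M^*)$. Indeed, $M^*(R-1)$ is the mean of $\epsilon=E-M^*$ with the weight $\epsilon^{1/2}(\epsilon+2M^*)^{1/2}e^{-\epsilon/T}$, and the increasing middle factor can only raise this mean above $3T/2$.

The function $\Theta_N$ is increasing, so $\theta_N<1.04$ for $S\leq0.3$. For $0.3\leq S\leq0.65$ the log-concave function $M^*\rho_s$ is at least $0.49$. For $S\geq0.65$ the concave function $\rho_s$ is at least $1.695$. Since $x^2K_1(x)<0.631$ and $x^3K_1(x)<1.16$, we find, for all $S\geq0.3$,
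\[
\bar\rho_s/\rho_s\leq\max\left(962\,T_b^4,\;152\,T_b^3\right).
\]
In the first three temperature intervals, Eq.~(\ref{rho}) therefore gives $\rho^2\geq\lambda N^2$, where $N(S)=\rho_s[1+3T_a/(2M^*)]$ and $\lambda$ is listed in Table~\ref{th}.

The function $N$ is convex. For $T_a\geq0.135$ one has $N''\geq4.93-15.91S+0.74/M^{*3}$. The last term exceeds $9S$ everywhere and exceeds $50$ for $S\geq0.7$, so $N''>0$. Hence $N$ lies above its tangent $N_0+N_1d$ at $S=0.6$, where $d=S-0.6$. This tangent is positive for $d\geq-0.3$. Expanding $\Theta_N$ around the same point and bounding the cubic term, we get
\begin{equation}
\theta_N\leq2.5383+5.4733\,d+1.52\,d^2-0.2704\,\lambda\,(N_0+N_1d)^2 .
\end{equation}
The maximum of this parabola gives the first three bounds on $\theta_N$ in Table~\ref{th}.

In the fourth interval, $\Theta_N<3.66$ for $S\leq0.8$. For $S\geq0.8$ we have $\rho_s\geq1.83$, $\bar\rho_s<1.5$ and $R>2.8$. Then $G_\omega^2\rho^2>2$, while $\Theta_N\leq\Theta_N(M_N)<4.44$, so again $\theta_N<3.66$. In the last interval we use only $\theta_N<4.44$.

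\begin{table}[!htb]
\begin{tabular}{cccccccc}
\hline
$T$ (MeV)&$\lambda$&$N_0$&$N_1$&$\theta_N\leq$&$\theta_\pi\leq$&$\theta_Q\geq$&$\Delta\varepsilon\geq$\\
\hline
135--145&0.78&2.566&5.909&1.19&0.11&1.39&0.09\\
145--160&0.60&2.637&6.204&1.42&0.13&1.70&0.15\\
160--170&0.35&2.744&6.647&2.22&0.14&2.74&0.38\\
170--180&--&--&--&3.66&0.16&4.05&0.23\\
180--205&--&--&--&4.44&0.21&5.15&0.50\\
\hline
\end{tabular}
\caption{Bounds in the hadronic phase and on the latent heat. The last four columns are in $10^{-3}$ GeV$^4$.}
\label{th}
\end{table}

In all five intervals $\Delta\varepsilon\geq9\times10^{-5}$ GeV$^4>10$ MeV/fm$^3$, which proves Result 5.

\end{document}
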